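\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ex}{\theta_{\rm ex}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Global existence of weak solutions to the heat and solute diffusion system of binary alloy solidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
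The classical model of a freezing binary alloy couples the laws of Fourier and Fick through the phase diagram and the lever rule. Its diffusion matrix has rank one in the mushy zone. We prove that the model has a global weak solution in every space dimension and for data of any size. The two phases may have different heat capacities, conductivities and diffusivities, subject to one generic condition. The proof uses compensated compactness and a family of entropies for which the contributions of the heat flux and of the solute flux cancel along the tie lines.
\end{abstract}

\section{Introduction}

Melting and freezing of binary mixtures occur in casting, welding and crystal growth, and have been modeled by many authors, see \cite{Rub,Fix,CO,AWS,V2}. In a typical process a molten alloy fills a mould and is cooled through the wall. The solid that forms has a different composition from the melt. One component is therefore rejected at the front, diffuses away, and changes the local freezing temperature. Rubinstein \cite{Rub} described this by a free boundary problem with a sharp front. Such a front may leave supercooled liquid ahead of it \cite{WSA}, and one has to allow for a mushy zone in which both phases are present. Conservation of energy and mass then gives the model that goes back to Fix \cite{Fix} and Crowley and Ockendon \cite{CO}:
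\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\p_t e_\chi(\theta)-\dv\big(K_\chi(\theta,w)\nabla\theta\big)=0,\\[4pt]
\p_t c_\chi(w)-\dv\big(D_\chi(\theta,w)\nabla w\big)=0,\\[4pt]
\chi\in H(\theta-w).
\end{array}
\right.
\end{equation}
Here $\theta$ is the temperature and $\chi\in[0,1]$ is the liquid fraction. $H$ is the Heaviside graph, with $H(0)=[0,1]$. The index $0$ refers to the solid and the index $1$ to the liquid, and for any pair of quantities $F_0,F_1$ we write
\begin{equation}\label{mix}
F_\chi=(1-\chi)F_0+\chi F_1
\end{equation}
for the volume average. Phase $i$ has enthalpy $e_i$ and heat conductivity $K_i$. The solidus $c_0$ and the liquidus $c_1$ give, as functions of the temperature, the equilibrium concentrations of the component with the higher melting point. The activity $w$ is the temperature at which material of the local composition changes phase, so that the concentration in phase $i$ is $c_i(w)$. If $d_i$ is the diffusivity in Fick's law, then $D_i=d_i\,c_i'(w)$.

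System \eqref{sys} has long been used in computations \cite{Fix,CO,BS}, but the existence of a weak solution in several space dimensions has remained open. We refer to Visintin's discussion in \cite[Chapter V]{V2} and \cite[Section 3]{V3}, and we know of no later solution. Similarity solutions are known in one dimension \cite{Rub,VCT}. The general theory has been developed for modified models. Luckhaus and Visintin \cite{LV} replaced the laws of Fourier and Fick by the flux relations of nonequilibrium thermodynamics, and Visintin \cite{V1} replaced the last line of \eqref{sys} by a relaxation law. A phase-field model is treated in \cite{BP}, and convective models with nondegenerate diffusion in \cite{BGR,CDOR}. A related degeneracy appears in population models in which two species move with a common pressure. In one dimension these were solved by Skrzeczkowski \cite{Skr} for different drifts and by Elbar \cite{Elb} for different mobilities. Makida and Murakawa \cite{MM} recently treated different drifts and equal mobilities in any dimension.

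We study \eqref{sys} in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge1$, with the boundary conditions
\begin{equation}\label{bc}
K_\chi\nabla\theta\cdot n=\kappa(\ex-\theta),\qquad D_\chi\nabla w\cdot n=0\qquad\mbox{on }\p\Omega
\end{equation}
and the initial condition
\begin{equation}\label{ic}
\big(e_\chi(\theta),c_\chi(w)\big)\big|_{t=0}=U^0=(e^0,c^0).
\end{equation}
The heat transfer coefficient $\kappa\in L^\infty(\p\Omega)$ is nonnegative, and $\ex$ is the outer temperature. Let $a<b$ be the melting points of the pure components. Our assumptions on the material are as follows.
\begin{itemize}
\item[(H1)] The phase diagram is a lens: $c_i\in C^\infty([a,b])$, $c_i'>0$, $c_i(a)=0$, $c_i(b)=1$. The gap $\delta=c_0-c_1$ is positive on $(a,b)$, and $\delta'(a)>0>\delta'(b)$.
\item[(H2)] $e_i\in C^\infty(\R)$, and $e_i'$ lies between two positive constants. The latent heat $L=e_1-e_0$ is positive on $[a,b]$.
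\item[(H3)] $K_i,D_i\in C^\infty(\R\times[a,b])$ lie between two positive constants.
\item[(H4)] The set $\mathcal N=\{s\in(a,b):\ K_1/K_0=D_1/D_0\neq1\mbox{ at }(s,s)\}$ has measure zero.
\end{itemize}
The last assumption excludes only an exact coincidence. In metals $K_1/K_0$ is of order one, while $D_1/D_0$ is larger by several orders of magnitude.

Our aim is to prove that \eqref{sys}, \eqref{bc}, \eqref{ic} has a global weak solution. There are two difficulties. First, testing with $\theta$ and $w$ gives no estimate. We match the two test functions so that the latent heat cancels the rejected solute, and this leads to a logarithmic entropy. Second, and more seriously, nothing prevents $\chi$ from oscillating in the mushy zone, so the products $\chi\nabla\theta$ and $\chi\nabla w$ are hard to identify in a limit. We construct a large family of entropies and deduce from them that the gradient of $w$ converges strongly, whether or not $\chi$ does.

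The last step builds on two ideas of Makida and Murakawa \cite{MM}. They pair two balance laws through the Helmholtz projection, and they derive a differential inequality in the frequency of an oscillating entropy. In our problem the oscillating quantity is the diffusion coefficient itself, as in \cite{Elb}. Moreover, there are two independent gradients in the pure phases, and only a one-sided energy relation is available. Lemma \ref{rigid} is designed for this situation.

\section{The main result}

We use the notation
\[
Q_T=\Omega\times(0,T),\qquad V=H^1(\Omega;\R^2),\qquad S=\R\times[0,1],\qquad S^\circ=\R\times(0,1).
\]
The symbols $\nabla$ and $\dv$ act in $x$ only. For a function $\eta$ of $U=(e,c)$, the gradient in $U$ is written $\eta'$. A subscript $\chi$ always means the average \eqref{mix}, never a derivative.

\begin{definition}\label{def}
A triple of measurable functions $(\theta,w,\chi)$ on $\Omega\times(0,\infty)$ is a global weak solution of \eqref{sys}, \eqref{bc}, \eqref{ic} if
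\[
\theta\in L^\infty(0,T;L^2(\Omega)),\qquad \theta,w\in L^2(0,T;H^1(\Omega))\qquad\mbox{for every }T>0,
\]
if $a\le w\le b$ and $\chi\in H(\theta-w)$ a.e., and if $U=(e_\chi(\theta),c_\chi(w))$ and $J=(K_\chi\nabla\theta,D_\chi\nabla w)$ satisfy
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega(-U\cdot\p_t\phi+J:\nabla\phi)
+\int_0^\infty\!\!\int_{\p\Omega}\kappa(\theta-\ex)\phi_1=\int_\Omega U^0\cdot\phi(\cdot,0)
\end{equation}
for all $\phi=(\phi_1,\phi_2)\in C_c^\infty(\overline\Omega\times[0,\infty);\R^2)$.
\end{definition}

By Lemma \ref{state} below, $U^0$ determines an initial temperature $\theta^0$ and an initial activity $w^0$.

\begin{theorem}\label{main}
Assume (H1)--(H4). Let $e^0\in L^2(\Omega)$, let $c^0:\Omega\to[0,1]$ be measurable, and let $\ex\in L^2(\p\Omega\times(0,T))$ for every $T$. Then the problem \eqref{sys}, \eqref{bc}, \eqref{ic} has a global weak solution. If $\theta^0$, $w^0$ and $\ex$ take their values in an interval $[M_-,M_+]$, then so do the functions $\theta$ and $w$ of this solution.
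\end{theorem}

\begin{remark}
If $K_i$ and $d_i$ are positive constants and $c_0,c_1$ are real analytic, then (H4) always holds. Otherwise $c_1'$ would be a constant multiple of $c_0'$, and (H1) would give $c_1=c_0$.
\end{remark}

\begin{remark}
The theorem also covers the dilute alloy, for which $c_i(w)=1-\ell_i(b-w)$ for $w\le b$, with $0<\ell_0<\ell_1$. Let $L,K_i,D_i$ be positive constants with $K_1/K_0\ne D_1/D_0$, and let the data lie in $[M_-,M_+]$. We bend the two lines below $M_-$ so that they close up to a lens, and rescale $c$. By the last assertion of the theorem, the solution never enters the modified range.
\end{remark}

\begin{remark}
For $d\ge2$ the volume average is the only mixture law for the fluxes that is stable under weak convergence. This is seen from stationary solid and liquid layers parallel to a constant gradient $\nabla\theta=\nabla w$, with constant $K_i,D_i$. We do not treat other mixture laws, the case $D_0=0$, or the exceptional case excluded by (H4), and we make no claim of uniqueness.
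\end{remark}

In what follows $C$ denotes a positive constant that may depend on the data, on $T$, and on the entropy or test function under consideration. It never depends on the time step or on the index of a sequence.

\section{Construction of approximate solutions}

We use an implicit time discretization in entropy variables, in the manner of \cite{Jun}. It requires a uniformly convex entropy, which we construct first.

\subsection{The state relation and the entropies}

Let $\Pi=[a,b]\times[0,1]$ and $\Gamma(s,\chi)=(e_\chi(s),c_\chi(s))$. The segments $\Gamma(s,\cdot)$ are the tie lines, and $\p_\chi\Gamma=(L,-\delta)$.

\begin{lemma}\label{state}
For every $U\in S$ there is exactly one $(\theta,w,\chi)\in\R\times[a,b]\times[0,1]$ with $U=(e_\chi(\theta),c_\chi(w))$ and $\chi\in H(\theta-w)$. It is a Lipschitz function of $U$, and it is smooth on each of the closed regions
\[
S_0=\{\chi=0\},\qquad S_1=\{\chi=1\},\qquad S_m=\{\theta=w\},
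\]
which cover $S$. The map $\Gamma$ is a diffeomorphism of $\Pi$ onto $S_m$.
\end{lemma}

\begin{proof}
For given $\chi$ we must have $\theta=e_\chi^{-1}(e)$ and $w=c_\chi^{-1}(c)$. Thus $\theta-w$ has the sign of $e-e^*(c,\chi)$, where $e^*(c,\chi)=e_\chi(c_\chi^{-1}(c))$. Since $\p_\chi e^*=L+\delta e_\chi'/c_\chi'>0$, exactly one $\chi$ is admissible. It equals $0$ if $e\le e^*(c,0)$, equals $1$ if $e\ge e^*(c,1)$, and solves $e^*(c,\chi)=e$ otherwise. The resulting functions are continuous, and smooth with bounded first derivatives in the three regions. Finally, the Jacobian of $\Gamma$ is $-\delta e_\chi'-Lc_\chi'<0$.
\end{proof}

If $U\in H^1(\Omega;S)$, then $\theta,w,\chi\in H^1(\Omega)$. Sobolev functions have equal gradients a.e.\ on a set where they agree. Hence the chain rule may be applied separately on the preimage of each region, and $\nabla\theta=\nabla w$ a.e.\ on $\{U\in S_m\}$. We put
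\[
J(U)=\big(K_\chi(\theta,w)\nabla\theta,\ D_\chi(\theta,w)\nabla w\big).
\]

On $\Pi$ we write
\[
K=K_\chi(s,s),\qquad D=D_\chi(s,s),\qquad \Lambda=\delta K+LD>0.
\]
For functions $\alpha,\beta$ on $\Pi$, the form $\alpha\,de+\beta\,dc$ is closed if and only if
\begin{equation}\label{closed}
L\,\p_s\alpha-\delta\,\p_s\beta-e_\chi'\,\p_\chi\alpha-c_\chi'\,\p_\chi\beta=0.
\end{equation}
We call $\eta\in C_c^\infty(\R^2)$ an \emph{entropy} if $(\alpha,\beta)=\eta'\circ\Gamma$ satisfies
\begin{equation}\label{ent}
K\,\p_\chi\alpha+D\,\p_\chi\beta=0\qquad\mbox{on }\Pi.
\end{equation}

\begin{lemma}\label{entropies}
(i) Every entropy $\eta$ satisfies
\begin{equation}\label{prod}
|J(U):\nabla\eta'(U)|\le C(|\nabla\theta|^2+|\nabla w|^2)\quad\mbox{a.e., for all }U\in H^1(\Omega;S).
\end{equation}
(ii) Let $s_0\in[a,b]$, and let $\alpha^0,\beta^0\in C^\infty([0,1])$ satisfy \eqref{ent} at $s=s_0$. Then there is an entropy with $\eta'\circ\Gamma(s_0,\cdot)=(\alpha^0,\beta^0)$.

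\noindent(iii) There is an entropy $\eta_*$ with $\p_\chi^2(\eta_*\circ\Gamma)>0$ on $\Pi$.
\end{lemma}

\begin{proof}
Where $U\in S_0\cup S_1$ we have $|\nabla U|\le C(|\nabla\theta|+|\nabla w|)$. Where $U\in S_m$,
\[
J(U):\nabla\eta'(U)=(K\p_s\alpha+D\p_s\beta)|\nabla w|^2+(K\p_\chi\alpha+D\p_\chi\beta)\nabla\chi\cdot\nabla w,
\]
and the last term vanishes. This proves (i).

Condition \eqref{ent} says that
\begin{equation}\label{m}
\p_\chi\alpha=Dm,\qquad\p_\chi\beta=-Km
\end{equation}
for some function $m$. The data in (ii) prescribe $m(s_0,\cdot)$. With $q=De_\chi'-Kc_\chi'$, the left side of \eqref{closed} becomes $Z=L\p_s\alpha-\delta\p_s\beta-qm$, and the equation $\p_\chi Z=0$ reads
\[
\Lambda\,\p_sm-q\,\p_\chi m+(L\p_sD+\delta\p_sK-\p_\chi q)\,m=0.
\]
This is a linear transport equation for $m$ alone. We divide by $\Lambda$, extend the two resulting coefficients to functions in $C_c^\infty(\R^2)$, extend $m(s_0,\cdot)$ smoothly to $\R$, and solve by characteristics. Next we set
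\[
\beta(s,0)=\beta^0(0),\qquad \alpha(s,0)=\alpha^0(0)+\int_{s_0}^s\frac{(qm)(r,0)}{L(r)}\,dr,
\]
and define $\alpha,\beta$ on $\Pi$ by \eqref{m}. Then $Z(s,0)=0$ and $\p_\chi Z=0$, so \eqref{closed} holds. Hence $\alpha\,de+\beta\,dc$ has a smooth primitive on $\Pi$. Since $\Gamma$ extends to a diffeomorphism of a neighbourhood of $\Pi$, this primitive has the form $\eta\circ\Gamma$ with $\eta\in C_c^\infty(\R^2)$. This proves (ii).

For (iii) we start from $m(s_0,\cdot)\equiv1$. Then $m>0$ everywhere, and $\p_\chi^2(\eta\circ\Gamma)=\p_\chi(L\alpha-\delta\beta)=\Lambda m>0$.
\end{proof}

The next functions are affine along the tie lines. They will provide the energy estimates.

\begin{lemma}\label{pot}
Let $f\in C^1(\R)$ and $g\in C^1((a,b))$ be nondecreasing, with
\begin{equation}\label{match}
Lf'=\delta g'\qquad\mbox{on }(a,b).
\end{equation}
Then there is a convex $\Psi\in C^{1,1}_{\rm loc}(S^\circ)$ with $\Psi'=(f(\theta),g(w))$. Its Hessian is a.e.\ the quadratic form
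\begin{equation}\label{hess}
e_\chi'(\theta)f'(\theta)\,d\theta^2+c_\chi'(w)g'(w)\,dw^2 .
\end{equation}
If $f'$ and $g'$ are bounded, then $\Psi$ extends to $S$ with Lipschitz gradient, and
\begin{equation}\label{coco}
|\Psi'(U)-\Psi'(\tilde U)|^2\le C\big(\Psi'(U)-\Psi'(\tilde U)\big)\cdot(U-\tilde U),\qquad U,\tilde U\in S.
\end{equation}
\end{lemma}

\begin{proof}
The form $f(\theta)\,de+g(w)\,dc$ has locally Lipschitz coefficients in $S^\circ$. It is closed inside $S_0$ and $S_1$, where $\theta$ depends only on $e$ and $w$ only on $c$. It is closed inside $S_m$ by \eqref{closed} and \eqref{match}. So it has a primitive $\Psi$. The Hessian $df\,de+dg\,dc$ differs from \eqref{hess} by $(Lf'\,d\theta-\delta g'\,dw)\,d\chi$, which vanishes in each region. Finally, $\Psi'(U)-\Psi'(\tilde U)=M(U-\tilde U)$ for a.e.\ pair of points, where $M$ is the mean of the Hessian over the segment. If $0\le M\le C$, this gives \eqref{coco}, and the inequality extends to all pairs by continuity.
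\end{proof}

\begin{lemma}\label{convex}
There is a uniformly convex function $\E\in C(S)\cap C^1(S^\circ)$ such that
\begin{equation}\label{growth}
C^{-1}e^2-C\le\E\le Ce^2+C,\qquad|\p_e\E-\theta|\le C,
\end{equation}
and such that $\E':S^\circ\to\R^2$ is bijective with a Lipschitz inverse $\mathcal U$. For $v\in V$ and $U=\mathcal U(v)$,
\begin{equation}\label{diss}
J(U):\nabla v\ge C^{-1}(|\nabla\theta|^2+|\nabla w|^2)\quad\mbox{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_*$ be given by Lemma \ref{pot} for $f(\theta)=\theta$ and $g'=L/\delta\ge C^{-1}$. We put $\E=\Psi_*+\varepsilon\eta_*$. By \eqref{hess}, the Hessian of $\Psi_*$ is at least $C^{-1}|dU|^2$ in $S_0\cup S_1$ and at least $C^{-1}ds^2$ in $S_m$. As $\Gamma$ is affine in $\chi$, the Hessian of $\eta_*$ is at least $C^{-1}d\chi^2-C\,ds^2$ in $S_m$. Hence $\E$ is uniformly convex if $\varepsilon>0$ is small.

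By (H1), $c$ is comparable with $w-a$, and $1-c$ with $b-w$. Therefore $|\p_c\E|\le C(1+|\ln(c(1-c))|)$. Moreover, $\p_c\E$ tends uniformly to $-\infty$ as $c\to0$ and to $+\infty$ as $c\to1$. The bound on $\p_c\E$ and (H2) give the continuous extension to $S$ and \eqref{growth}. The two limits show that the minimum of $\E(U)-v\cdot U$ over $S$ is attained in $S^\circ$. So $\E'$ is onto, and uniform convexity makes its inverse Lipschitz.

If $v\in V$, then $g(w)=v_2-\varepsilon\p_c\eta_*(U)\in H^1(\Omega)$. The chain rule for $g^{-1}$ gives $\nabla g(w)=g'(w)\nabla w$. Thus
\[
J(U):\nabla v=K_\chi|\nabla\theta|^2+g'(w)D_\chi|\nabla w|^2+\varepsilon J(U):\nabla\eta_*'(U),
\]
and \eqref{diss} follows from \eqref{prod} if $\varepsilon$ is small.
\end{proof}

\subsection{Existence of approximate solutions}

Let $0<\tau\le1$, and let $\ex^k$ be the mean of $\ex$ over $((k-1)\tau,k\tau)$. Starting from $U^0$, we look for $v^k\in V$, $k\ge1$, such that $U^k=\mathcal U(v^k)$ satisfies
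\begin{equation}\label{scheme}
\int_\Omega\frac{U^k-U^{k-1}}\tau\cdot\phi+\int_\Omega J(U^k):\nabla\phi+\tau(v^k,\phi)_V+\int_{\p\Omega}\kappa(\theta^k-\ex^k)\phi_1=0
\end{equation}
for all $\phi\in V$. Here $(\theta^k,w^k,\chi^k)$ is the state of $U^k$.

\begin{lemma}\label{exist}
For every $U^{k-1}\in L^2(\Omega;S)$, problem \eqref{scheme} has a solution.
\end{lemma}

\begin{proof}
Denote the left side of \eqref{scheme} by $\mathcal A(v^k,\phi)$. If $v^{(l)}\rightharpoonup v$ in $V$, then the corresponding states converge weakly in $H^1$ and strongly in $L^2$. So the coefficients $K_\chi,D_\chi$ converge boundedly in measure, and $\mathcal A(v^{(l)},\phi)\to\mathcal A(v,\phi)$ for each $\phi$. By Lemma \ref{convex}, with $U=\mathcal U(v)$,
\begin{align}
\mathcal A(v,v)\ge{}&\frac1\tau\int_\Omega\Big(\E(U)-\E(U^{k-1})+C^{-1}|U-U^{k-1}|^2\Big)+C^{-1}\int_\Omega(|\nabla\theta|^2+|\nabla w|^2)\nonumber\\
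&+\tau\|v\|_V^2-C\int_{\p\Omega}(1+|\ex^k|^2).\label{coerc}
\end{align}
Thus $\mathcal A(v,v)>0$ outside a ball of $V$. By Brouwer's theorem every Galerkin approximation has a solution in this ball. A weak limit of these solutions solves \eqref{scheme}.
\end{proof}

\subsection{Uniform estimates}

Let $U^\tau,v^\tau,\theta^\tau,w^\tau,\chi^\tau,J^\tau$ be the functions equal to $U^k,v^k,\theta^k,w^k,\chi^k,J(U^k)$ for $t\in((k-1)\tau,k\tau]$. Let $\hat U^\tau$ be the piecewise linear interpolant of the $U^k$, and put
\[
\mu^\tau=1+|\nabla\theta^\tau|^2+|\nabla w^\tau|^2+\tau\big(|v^\tau|^2+|\nabla v^\tau|^2+|\p_t\hat U^\tau|^2\big).
\]
Since $\mathcal A(v^k,v^k)=0$, we may multiply \eqref{coerc} by $\tau$ and sum over $k$. This bounds the first two terms in
\begin{equation}\label{est}
\|U^\tau\|_{L^\infty(0,T;L^2(\Omega))}+\|\mu^\tau\|_{L^1(Q_T)}+\|\p_t\hat U^\tau\|_{L^2(0,T;V')}\le C.
\end{equation}
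The third bound then follows from \eqref{scheme} and the trace theorem.

Now let $\eta$ be an entropy, and let $\hat\eta^\tau$ be the piecewise linear interpolant of the $\eta(U^k)$. We take $\phi=\varphi\,\eta'(U^k)$ in \eqref{scheme}, with $\varphi\in C_c^\infty(\Omega)$. Taylor's formula, \eqref{prod} and $|\nabla U^k|\le C|\nabla v^k|$ give
\begin{equation}\label{balance}
\p_t\hat\eta^\tau-\dv\big(\eta'(U^\tau)\cdot(J^\tau+\tau\nabla v^\tau)\big)=R^\tau\quad\mbox{in }\mathcal D'(Q_T),\qquad|R^\tau|\le C\mu^\tau.
\end{equation}
The dot denotes summation over the two components. We also have the pointwise bound
\begin{equation}\label{small}
|\hat U^\tau-U^\tau|^2+|\hat\eta^\tau-\eta(U^\tau)|^2+|\tau\nabla v^\tau|^2\le C\tau\mu^\tau.
\end{equation}

\section{Global existence}

We now let $\tau\to0$. We use the following facts on Young measures \cite[Section 3]{Mul}. A sequence $Z^j$ bounded in $L^2$ has a subsequence that generates a family of probability measures $\nu_y$ with finite second moments. Let $\Phi$ be continuous and write $\av{\Phi}=\int\Phi\,d\nu_y$. If $\Phi(Z^j)$ is equi-integrable, it converges weakly in $L^1$ to $\av\Phi$. If $\Phi\ge0$, then $\liminf\int\varphi\,\Phi(Z^j)\ge\int\varphi\av\Phi$ for all bounded $\varphi\ge0$. A component of $Z^j$ converges in measure if and only if its marginal is a.e.\ a Dirac mass.

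\subsection{A compactness lemma}

Let $\cC=(-\frac12,\frac12)^{d+1}$ be the unit cube in space-time.

\begin{lemma}\label{rigid}
Let $I\subset(0,\infty)$ be a compact interval of positive length, $\xi\in\R^d$ and $\omega\in\R\setminus\{0\}$. Let $\Lambda^j:\cC\to I$, let $G^j$ be bounded in $L^2(\cC;\R^d)$, and let $(\Lambda^j,G^j)$ generate a Young measure that does not depend on $(x,t)$. Assume the following.
\begin{itemize}
\item[(a)] There are functions $\pi^j$ such that $\pi^j\to0$ and $G^j-\xi-\nabla\pi^j\to0$ in $L^2(\cC)$.
\item[(b)] Let $h,N\in C^\infty(I)$ satisfy
\begin{equation}\label{pair}
\omega N'(\Lambda)=\Lambda h'(\Lambda)-h(\Lambda),
\end{equation}
and let $N'$ vanish at both ends of $I$. Then there are $N^j$ bounded in $L^\infty(\cC)$ and $F^j$ bounded in $L^2(\cC;\R^d)$ such that $\p_tN^j\in L^\infty(\cC)$ for each $j$, and
\[
N^j-N(\Lambda^j)\to0,\qquad F^j-h(\Lambda^j)G^j\to0,\qquad\p_tN^j-\dv F^j\to0\qquad\mbox{in }L^1(\cC).
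\]
\item[(c)] $\av{\Lambda G\cdot(G-\xi)}\le0$.
\end{itemize}
Then $\av{|G-\xi|^2}=0$.
\end{lemma}

\begin{proof}
By (a), $\av G=\xi$. Put $\sigma=\av{|G-\xi|^2}^{1/2}$.

\emph{Step 1. Removal of concentrations.} Let $\tilde G^j$ be the projection of $G^j$ onto the ball of radius $M_j$. We let $M_j\to\infty$ so slowly that $\int_\cC|\tilde G^j|^2\to\av{|G|^2}$. Then $\tilde G^j-G^j\to0$ in $L^{3/2}$, so the Young measure is unchanged. For each $M$ we get $\int_\cC(|\tilde G^j|^2-M)_+\to\av{(|G|^2-M)_+}$. Hence $|\tilde G^j|^2$ is equi-integrable.

Fix a real $\varphi\in C_c^\infty(\cC)$ with $\int\varphi^2=1$. For a continuous function $\Phi(\Lambda,G)$ of at most linear growth, define
\[
[\Phi]_j=\varphi\,\big(\Phi(\Lambda^j,\tilde G^j)-\av\Phi\big).
\]
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the product and the norm of the complex space $L^2(\cC)$. For two such functions,
\begin{equation}\label{cov}
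\big([\Phi_1]_j,[\Phi_2]_j\big)\to\av{\Phi_1\cdot\overline{\Phi_2}}-\av{\Phi_1}\cdot\av{\overline{\Phi_2}}.
\end{equation}
We regard functions on $\cC$ as periodic in $x$ and set
\[
\Q=\nabla\Delta^{-1}\dv,\qquad\cT=\xi\cdot\nabla\Delta^{-1},
\]
where $\Delta^{-1}$ annihilates constants. The operator $\Q$ is an orthogonal projection in $L^2$ and is bounded in $L^p$ for $1<p<\infty$. The operator $\cT$ is skew-adjoint and maps $L^p$ to $W^{1,p}$ in the variable $x$.

By (a), $[G]_j-\nabla(\varphi\pi^j)\to0$ in $L^{3/2}$. Therefore $\Q[G]_j-[G]_j$ tends to zero in $L^{3/2}$, and it is bounded in $L^2$. Since $|[\Phi]_j|^2$ is equi-integrable, \eqref{cov} yields, for vector-valued $\Phi$,
\begin{equation}\label{grad}
\big(\Q[\Phi]_j,[G]_j\big)=\big([\Phi]_j,\Q[G]_j\big)\to\av{\Phi\cdot(G-\xi)}.
\end{equation}

\emph{Step 2. A commutation relation.} We claim that every smooth complex solution $(h,N)$ of \eqref{pair} satisfies
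\begin{equation}\label{comm}
\im\big(\Q[hG]_j,\,[N]_j\,\xi\big)\to0.
\end{equation}
Suppose first that $N'$ vanishes at the ends of $I$. We apply (b) to the real and imaginary parts, and put $u^j=\varphi(N^j-\av N)$ and $W^j=\varphi(F^j-\av{hG})$. Then
\[
\p_tu^j=\dv W^j+\rho_1^j+\rho_2^j,
\]
where $\rho_1^j$ is bounded in $L^2$ and $\rho_2^j\to0$ in $L^1$. The functions $\cT u^j$ are bounded in $L^\infty(\cC)$ and in $L^\infty_tH^1_x$. Their time derivatives are bounded in $L^1_tH_x^{-d-1}$, and they tend weakly to zero. By the Aubin--Lions--Simon theorem \cite[Corollary 4]{Sim}, $\cT u^j\to0$ in $L^2$. Consequently $(\rho_1^j+\rho_2^j,\cT u^j)\to0$. The number
\[
(\p_tu^j,\cT u^j)=-(u^j,\cT\p_tu^j)=(\cT u^j,\p_tu^j)
\]
is real, and $(\dv W^j,\cT u^j)=-(\Q W^j,u^j\xi)$. Hence $\im(\Q W^j,u^j\xi)\to0$. Since $W^j-[hG]_j\to0$ in $L^{3/2}$ and $u^j-[N]_j\to0$ in $L^3$, we obtain \eqref{comm}.

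In the general case we write \eqref{pair} as $(h/\Lambda)'=\omega N'/\Lambda^2$. We multiply $N'$ by cut-off functions that vanish near the ends of $I$ and increase to one, and integrate from the left end of $I$. This gives pairs of the kind just treated that converge uniformly to $(h,N)$. The expression in \eqref{comm} is bounded by $C\|h\|_\infty\|N\|_\infty$ uniformly in $j$, and the claim follows.

\emph{Step 3. A differential inequality.} For $k>0$ let
\[
h_k(\Lambda)=\int_k^\infty\frac{e^{ir\Lambda}}{r^2}\,dr=\Lambda\int_{k\Lambda}^\infty\frac{e^{ir}}{r^2}\,dr,\qquad X^j(k)=\Q[h_kG]_j.
\]
The second formula gives $\Lambda h_k'-h_k=-e^{ik\Lambda}/k$. So \eqref{pair} holds with $N=ie^{ik\Lambda}/(\omega k^2)$, and \eqref{comm} says that
\[
\epsilon^j(k):=\re\big(X^j(k),[e^{ik\Lambda}]_j\,\xi\big)\to0\qquad\mbox{for every }k>0.
\]
The first formula gives
\[
\frac{d}{dk}X^j(k)=-\frac1{k^2}\,\Q\big([e^{ik\Lambda}]_j\,\xi\big)-\frac1{k^2}\,\Q[e^{ik\Lambda}(G-\xi)]_j .
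\]
Since $\Q X^j=X^j$, it follows for every $\varepsilon>0$ that
\[
\frac d{dk}\big(\|X^j(k)\|^2+\varepsilon^2\big)^{1/2}\ge-\frac1{k^2}\Big(\frac{|\epsilon^j(k)|}{\varepsilon}+\big\|[e^{ik\Lambda}(G-\xi)]_j\big\|\Big).
\]
By \eqref{cov}, the limit of the last norm is at most $\sigma$. The right side is bounded uniformly in $j$ on compact intervals of $k$. We integrate over $(k,l)$, let $j\to\infty$ by dominated convergence, and then let $\varepsilon\to0$. For $Y(k)=\limsup_j\|X^j(k)\|$ this gives $Y(k)\le Y(l)+\sigma/k-\sigma/l$. An integration by parts shows that $|h_l(\Lambda)|\le2/(\Lambda l^2)$. Thus
\begin{equation}\label{upper}
Y(k)\le\frac\sigma k-\frac\sigma l+\frac C{l^2},\qquad 0<k<l,
\end{equation}
with $C$ independent of $k$ and $l$.

\emph{Step 4. Conclusion.} Uniformly in $\Lambda\in I$,
\[
\re h_k(\Lambda)=\frac1k-\int_k^\infty\frac{1-\cos r\Lambda}{r^2}\,dr=\frac1k-\frac\pi2\Lambda+O(k).
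\]
We have $\|[G]_j\|\to\sigma$. Hence \eqref{grad} and (c) give
\[
\sigma Y(k)\ge\av{\re h_k(\Lambda)\,G\cdot(G-\xi)}=\frac{\sigma^2}k-\frac\pi2\av{\Lambda G\cdot(G-\xi)}+O(k)\ge\frac{\sigma^2}k-Ck.
\]
Together with \eqref{upper} this yields $\sigma^2/l\le C\sigma/l^2+Ck$. We let $k\to0$, multiply by $l$, and let $l\to\infty$. It follows that $\sigma=0$.
\end{proof}

\subsection{Convergence of the temperature and the activity}

All limits below are taken along one sequence $\tau\to0$, chosen by a diagonal argument so that it serves for every $T$. By \eqref{est}, \eqref{small} and the Aubin--Lions--Simon theorem,
\[
U^\tau\rightharpoonup U\ \mbox{ and }\ J^\tau\rightharpoonup\bar J\ \mbox{ in }L^2(Q_T),\qquad U^\tau\to U\ \mbox{ in }L^2(0,T;V').
\]
The limit $U$ belongs to $L^\infty(0,T;L^2(\Omega))$ and takes values in $S$. Let $(\theta,w,\chi)$ be its state.

From now on $f$ is a fixed function with
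\[
f'=\delta/L\ \mbox{ on }[a,b],\qquad f'=\min\{1,\dist(\cdot,[a,b])\}\ \mbox{ elsewhere},
\]
and $\Psi$ is given by Lemma \ref{pot} with $g(w)=w$. The functions $p^\tau=\Psi'(U^\tau)=(f(\theta^\tau),w^\tau)$ are bounded in $L^2(0,T;V)$. With $p=\Psi'(U)$ we therefore have
\[
\int_{Q_T}(p^\tau-p)\cdot(U^\tau-U)\to0.
\]
By \eqref{coco}, $p^\tau\to p$ in $L^2(Q_T)$. The inverse of $f$ is continuous and grows linearly. Hence, along a subsequence,
\begin{equation}\label{strong}
(\theta^\tau,w^\tau)\to(\theta,w)\quad\mbox{a.e., strongly in }L^2(Q_T)\mbox{ and weakly in }L^2(0,T;V).
\end{equation}
Any weak-$*$ limit $\bar\chi$ of $\chi^\tau$ satisfies $U=(e_{\bar\chi}(\theta),c_{\bar\chi}(w))$ and $\bar\chi\in H(\theta-w)$. By Lemma \ref{state}, $\chi^\tau\to\chi$ weakly-$*$. Convexity gives
\[
0\le\Psi(U^\tau)-\Psi(U)-p\cdot(U^\tau-U)\le(p^\tau-p)\cdot(U^\tau-U),
\]
so that $\Psi(U^\tau)\rightharpoonup\Psi(U)$ in $L^1(Q_T)$. Passing to the limit in \eqref{scheme}, we obtain \eqref{weak} with $\bar J$ in place of $J$. It remains to identify $\bar J$.

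Let $\nu_y$, $y=(x,t)$, be the Young measure of $(\chi^\tau,\nabla\theta^\tau,\nabla w^\tau)$. We call its variables $(\zeta,A,B)$. Then $\av A=\nabla\theta$, $\av B=\nabla w$ and $\bar J=(\av{K_\zeta A},\av{D_\zeta B})$, with the coefficients evaluated at $(\theta(y),w(y))$.

\begin{lemma}\label{energy}
Almost everywhere in $Q_T$,
\begin{equation}\label{defect}
\av{f'(\theta)K_\zeta A\cdot(A-\nabla\theta)+D_\zeta B\cdot(B-\nabla w)}\le0.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(Q_T)$. We test \eqref{scheme} with $\varphi p^\tau$ and use $\Psi'(U^k)\cdot(U^k-U^{k-1})\ge\Psi(U^k)-\Psi(U^{k-1})$. The term containing $v^\tau$ is $O(\sqrt\tau)$ by \eqref{est}. After a summation by parts in time we get
\[
\limsup_{\tau\to0}\int_{Q_T}\varphi\,J^\tau:\nabla p^\tau\le\int_{Q_T}\Psi(U)\p_t\varphi-\int_{Q_T}\bar J:(p\otimes\nabla\varphi).
\]
For the limit we use convexity in the other direction, as in \cite{AL}:
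\[
\Psi(U(t+r))-\Psi(U(t))\ge p(t)\cdot\big(U(t+r)-U(t)\big),\qquad U(t+r)-U(t)=\dv\int_t^{t+r}\bar J .
\]
Multiplying by $\varphi/r$, integrating, and letting $r\downarrow0$ gives $\int_{Q_T}\Psi(U)\p_t\varphi\le\int_{Q_T}\bar J:\nabla(\varphi p)$. Therefore
\[
\limsup_{\tau\to0}\int_{Q_T}\varphi\,J^\tau:\nabla p^\tau\le\int_{Q_T}\varphi\,\bar J:\nabla p .
\]
The integrand on the left is nonnegative. By \eqref{strong} and lower semicontinuity, the left side is at least $\int_{Q_T}\varphi\av{f'(\theta)K_\zeta|A|^2+D_\zeta|B|^2}$. As $\varphi$ is arbitrary, \eqref{defect} follows.
\end{proof}

\subsection{Convergence of the gradients}

\begin{lemma}\label{gradw}
$\nabla w^\tau\to\nabla w$ in measure on $Q_T$.
\end{lemma}

\begin{proof}
We must show that $B=\nabla w(y)$ holds $\nu_y$-a.e., for a.e.\ $y$. On $\{\theta\ne w\}$ we have $\chi^\tau\to\chi$ a.e. There \eqref{defect} becomes
\[
f'(\theta)K_\chi\av{|A-\nabla\theta|^2}+D_\chi\av{|B-\nabla w|^2}\le0,
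\]
which gives the claim. On $\{\theta=w\}$ we have $\nabla\theta=\nabla w$ a.e., and \eqref{defect} gives the claim wherever this gradient vanishes. It does vanish a.e.\ on $\{w\in\mathcal N\cup\{a,b\}\}$, since the gradient of a Sobolev function vanishes a.e.\ on the preimage of a null set. We are left with points $y_0$ at which
\[
\theta=w=s_0\in(a,b)\setminus\mathcal N,\qquad\nabla\theta=\nabla w=\xi.
\]

\emph{Step 1. Localization.} We may assume that $\mu^\tau$ converges weakly-$*$ to a finite measure $\mu$ on $\overline{Q_T}$. Almost every $y_0$ has the following properties:
\begin{itemize}
\item \eqref{defect} holds at $y_0$, and $\limsup_{r\to0}r^{-d-1}\mu(y_0+r\overline\cC)<\infty$;
\item $y_0$ is an $L^2$-Lebesgue point of $\theta,w,\nabla\theta,\nabla w$;
\item $y_0$ is a Lebesgue point of $y\mapsto\int\Phi\,d\nu_y$ for all $\Phi$ in a fixed countable dense subset of $C_0([0,1]\times\R^{2d})$.
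\end{itemize}
Fix such a point, take $r_j\to0$, and put $\iota_j(y)=y_0+r_jy$. For $\tau_j$ in our sequence, let $U^j,\theta^j,w^j,\chi^j,A^j,B^j,\mu^j$ be the compositions of $U^\tau,\theta^\tau,w^\tau,\chi^\tau,\nabla\theta^\tau,\nabla w^\tau,\mu^\tau$ with $\iota_j$, at $\tau=\tau_j$. If $\tau_j\to0$ fast enough, then
\begin{equation}\label{blow}
\int_\cC\mu^j\le C,\qquad\|\theta^j-\theta\circ\iota_j\|_{L^2(\cC)}+\|w^j-w\circ\iota_j\|_{L^2(\cC)}\le r_j^2,
\end{equation}
and $(\chi^j,A^j,B^j)$ generates the constant Young measure $\nu_{y_0}$. For the last property it suffices to approximate, at stage $j$, the first $j$ of countably many weak limits to within $1/j$. In particular $A^j$ and $B^j$ are bounded in $L^2(\cC)$, and
\begin{equation}\label{tie}
\theta^j\to s_0,\qquad w^j\to s_0,\qquad U^j-\Gamma(s_0,\chi^j)\to0\qquad\mbox{in }L^2(\cC).
\end{equation}

\emph{Step 2. A single gradient.} We freeze all coefficients at $s_0$. Then $L$ and $\delta$ are positive numbers, and $K$, $D$ and $\Lambda=\delta K+LD$ are affine functions of $\zeta\in[0,1]$. Put
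\[
\gamma=\frac{\delta K}\Lambda\in(0,1),\qquad G=\gamma A+(1-\gamma)B,
\]
and let $\Lambda^j,G^j$ be the values of $\Lambda,G$ at $(\chi^j,A^j,B^j)$. Multiplied by $L$, inequality \eqref{defect} becomes
\begin{equation}\label{defect2}
\av{\Lambda G\cdot(G-\xi)}+\av{\Lambda\gamma(1-\gamma)|A-B|^2}\le0.
\end{equation}
This gives hypothesis (c) of Lemma \ref{rigid}. It also shows that we need only prove $G=\xi$ $\nu_{y_0}$-a.e. Indeed, \eqref{defect2} then forces $A=B$, and so $B=\xi$.

Consider the Lipschitz function $P(\theta,w)=w+\gamma(1)(\theta-w)_+-\gamma(0)(w-\theta)_+$. We have $\chi^j=1$ where $\theta^j>w^j$ and $\chi^j=0$ where $\theta^j<w^j$. Elsewhere $A^j=B^j$ a.e. Hence $G^j=r_j^{-1}\nabla P(\theta^j,w^j)$. Let
\[
\pi^j=r_j^{-1}\big(P(\theta^j,w^j)-P(\theta,w)\circ\iota_j\big).
\]
Then $\pi^j\to0$ in $L^2(\cC)$ by \eqref{blow}, and
\[
|G^j-\xi-\nabla\pi^j|\le\big(|\nabla w-\xi|+|\nabla\theta-\nabla w|\big)\circ\iota_j\to0\quad\mbox{in }L^2(\cC).
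\]
This is hypothesis (a), and it implies $\av G=\xi$.

If $\Lambda$ is constant in $\zeta$, the first term of \eqref{defect2} equals $\Lambda\av{|G-\xi|^2}$, and we are done. Otherwise $\Lambda$ maps $[0,1]$ bijectively onto an interval $I$. Let a dot denote $d/d\zeta$, and put
\[
\omega=D\dot K-K\dot D=D_0K_1-K_0D_1 .
\]
If $\omega$ were zero, then $s_0\notin\mathcal N$ would give $K_0=K_1$ and $D_0=D_1$, and $\Lambda$ would be constant. So $\omega\ne0$.

\emph{Step 3. The balance laws.} Let $(h,N)$ be as in hypothesis (b). We regard both as functions of $\zeta$. Since $\omega\neq0$, we can define smooth functions $\alpha^0,\beta^0$ by
\[
K\alpha^0+D\beta^0=h,\qquad\dot K\alpha^0+\dot D\beta^0=\dot h .
\]
Differentiating the first equation and subtracting the second gives $K\dot\alpha^0+D\dot\beta^0=0$. By Lemma \ref{entropies}(ii) there is an entropy $\eta$ with $\eta'\circ\Gamma(s_0,\cdot)=(\alpha^0,\beta^0)$. From \eqref{pair},
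\[
\omega\dot N=\Lambda\dot h-\dot\Lambda h=\omega(L\alpha^0-\delta\beta^0).
\]
Hence $\eta\circ\Gamma(s_0,\cdot)=N+N_*$ for a constant $N_*$. Substituting $A=G+(1-\gamma)(A-B)$ and $B=G-\gamma(A-B)$, we also find
\begin{equation}\label{flux}
\alpha^0KA+\beta^0DB=hG+\frac{KD}\Lambda\,\dot N\,(A-B).
\end{equation}
At $(\chi^j,A^j,B^j)$ the last term vanishes a.e. Indeed, $A^j=B^j$ a.e.\ where $0<\chi^j<1$, and $\dot N(0)=\dot N(1)=0$.

With $\tau=\tau_j$ we now set
\[
N^j=\hat\eta^\tau\circ\iota_j-N_*,\qquad F^j=\big(\eta'(U^\tau)\cdot(J^\tau+\tau\nabla v^\tau)\big)\circ\iota_j .
\]
The functions $N^j$ are uniformly bounded, and each is Lipschitz in time. By \eqref{small} and \eqref{blow}, the $F^j$ are bounded in $L^2$. By \eqref{small} and \eqref{tie}, $N^j-N(\Lambda^j)\to0$ in $L^1$. The coefficients of $A^j$ and $B^j$ in $F^j$ differ from those on the left of \eqref{flux} by functions that tend to zero in $L^2$. Hence $F^j-h(\Lambda^j)G^j\to0$ in $L^1$. Finally, \eqref{balance} gives
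\[
|\p_tN^j-\dv F^j|\le Cr_j\mu^j\to0\qquad\mbox{in }L^1(\cC).
\]
So hypothesis (b) holds, and Lemma \ref{rigid} gives $G=\xi$ $\nu_{y_0}$-a.e.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{gradw} and \eqref{est}, $\nabla w^\tau\to\nabla w$ in $L^1(Q_T)$. The coefficients $K_{\chi^\tau}(\theta^\tau,w^\tau)$ and $D_{\chi^\tau}(\theta^\tau,w^\tau)$ are affine in $\chi^\tau$. By \eqref{strong} they converge weakly-$*$ to $K_\chi(\theta,w)$ and $D_\chi(\theta,w)$. Thus the second component of $\bar J$ is $D_\chi\nabla w$. For the first component we write
\[
K_{\chi^\tau}\nabla\theta^\tau=K_{\chi^\tau}\nabla w^\tau+K_1(\theta^\tau,w^\tau)\nabla(\theta^\tau-w^\tau)_+-K_0(\theta^\tau,w^\tau)\nabla(w^\tau-\theta^\tau)_+ .
\]
In the last two terms the coefficients converge boundedly a.e.\ and the gradients converge weakly in $L^2$. The same identity holds for $(\theta,w,\chi)$, so the limit is $K_\chi\nabla\theta$. Hence $\bar J=J$, and $(\theta,w,\chi)$ is a global weak solution.

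Suppose now that the data lie in $[M_-,M_+]$. Put
\[
\varrho=\min\{1,\dist(\cdot,[M_-,M_+])\},\qquad\tilde f(s)=\int_{M_-}^s\varrho f',\qquad\tilde g(s)=\int_{M_-}^s\varrho .
\]
These functions satisfy \eqref{match}. Let $\tilde\Psi$ be the corresponding convex function. Its gradient vanishes exactly on the nonempty set $\Sigma=\{U\in S:\ \theta,w\in[M_-,M_+]\}$. We normalize $\tilde\Psi$ so that $\tilde\Psi\ge0$ on $S$ and $\tilde\Psi=0$ on $\Sigma$. Conversely, if $\tilde\Psi(U)=0$, then $\tilde\Psi$ vanishes on the segment from $U$ to a point $\tilde U\in\Sigma$. So $\tilde\Psi'(U)\cdot(U-\tilde U)=0$, and \eqref{coco} gives $U\in\Sigma$.

We test \eqref{scheme} with $\tau\tilde\Psi'(U^k)$ and sum over $k$. The flux term and the boundary term are nonnegative, and $\tilde\Psi(U^0)=0$. By \eqref{est},
\[
\int_\Omega\tilde\Psi(U^\tau(t))\le C\sqrt\tau,\qquad 0<t<T.
\]
Weak lower semicontinuity gives $\tilde\Psi(U)=0$ a.e. Therefore $M_-\le\theta,w\le M_+$ a.e., and the proof is complete. \qed

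\end{document}
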